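\documentclass{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title{Fibrewise averages and the diameter of collapsing Calabi-Yau fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{Setting}[thm]{Setting}
\newtheorem*{rmk}{Remark}

\newcommand{\Lap}{\Delta}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar{\partial}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yang Li's uniform fibre diameter bound for Calabi-Yau metrics collapsing onto a Riemann surface, when the fibres have at worst canonical singularities. The main observation is that averaging along the fibres preserves Lipschitz functions. The proof needs neither pluripotential theory nor a pointwise upper bound on the metric.
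\end{abstract}

\section{Introduction}

This note concerns the size of the fibres of a Calabi-Yau fibration, as the K\"ahler class tends to a class pulled back from the base. We work under the hypotheses of \cite{Li}:

\begin{Setting}\label{Setting}
The K\"ahler manifold $(X,\omega_X)$ is projective of dimension $n\geq 2$, and has a nowhere zero holomorphic $n$-form $\Omega$. The map $\pi:X\to Y$ is a holomorphic surjection onto a Riemann surface with K\"ahler form $\omega_Y$. Each (scheme theoretic) fibre $X_y$ is connected and normal, with \emph{at worst canonical singularities}, and $S\subset Y$ is the finite set of critical values. We normalise
\[
\int_X i^{n^2}\Omega\wedge\overline{\Omega}=\int_{X_y}\omega_X^{n-1}=\int_Y\omega_Y=1.
\]
For $0<t\leq 1$, we write $\tilde{\omega}_t$ for the Ricci-flat K\"ahler metric cohomologous to $\omega_t=t\omega_X+\pi^*\omega_Y$, and $d_t$ for its distance function on $X$.
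\end{Setting}

\begin{eg}
Ordinary double points are allowed on the fibres when $n\geq 3$. They are not allowed when $n=2$, since a nodal curve is not normal.
\end{eg}

Away from the singular fibres, the metrics $\tilde{\omega}_t$ are well understood \cite{To}\cite{TWY}\cite{HT}. Li \cite{Licollapsing} showed that the analysis near a singular fibre hinges on a \textbf{uniform fibre diameter bound}, and later proved this bound:

\begin{thm}\label{main}\cite[Thm. 1.4]{Li}
In Setting \ref{Setting}, there is a constant $C$ such that for all $0<t\leq 1$ and all $y\in Y$, including $y\in S$,
\[
d_t(P,Q)\leq Ct^{1/2}\qquad\text{for all }P,Q\in X_y.
\]
In other words $\diam(X_y,t^{-1}\tilde{\omega}_t)\leq C$, with distances measured in $X$.
\end{thm}

We know of three earlier proofs. Li first shows that $\tilde{\omega}_t$ and $\omega_t$ are uniformly equivalent away from the critical points of $\pi$, which takes $C^0$-estimates both on $X$ and on the degenerating fibres, and a second order estimate. He then proves an exponential integrability theorem for distance functions on projective manifolds of bounded degree, and concludes by Bishop-Gromov comparison. Guo, Phong, Song and Sturm \cite[Thm. 11.1]{GPSS}, and then Guedj and T\^o \cite[\S 3.4]{GT}, deduce the theorem from their Green's function estimates for degenerating families of K\"ahler manifolds without curvature bounds, which rest on auxiliary Monge-Amp\`ere equations.

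The proof below uses none of this machinery. It starts from two standard facts: the Schwarz lemma for $\pi$, and the continuity of the volume of the fibres with respect to the relative holomorphic volume form. Both are reproved in section \ref{Background}.

\begin{rmk}
The method of \cite{GPSS} gives more, namely a bound on the \emph{intrinsic} diameters of the smooth fibres. We do not recover that refinement.
\end{rmk}

The argument, which occupies section \ref{Diameter}, has two new points. The first is to average a $1$-Lipschitz function $u$ over the fibres against the \emph{unknown} measure $\tilde{\omega}_t^{n-1}$. By the Calabi-Yau equation and Cauchy-Schwarz, the average $\underline{u}$ is again uniformly Lipschitz, and by the Poincar\'e inequality $u-\underline{u}$ is small in $L^1$ on every fibre. The second is to apply Bishop-Gromov at the scale of the \emph{largest} fibre diameter $D$. At this scale, the fibres meeting a ball automatically lie in a ball of comparable radius, so no lower bound on volumes has to be proved. Moreover errors of size $\epsilon D$ can be absorbed, so no decay rate near the singularities is needed.

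The remaining ideas are borrowed. Bounding distances in an integral sense by an intersection number goes back to Demailly, Peternell and Schneider \cite[Lem. 1.3]{DPS}. It was combined with volume comparison in \cite{Tolimits}\cite{Zhang}\cite{RZ}\cite{LT}, and the use of Bishop-Gromov to pass from most of a fibre to all of it is due to Li \cite{Li}. Fibrewise averages of the K\"ahler potential, against the fixed measure $\omega_X^{n-1}$, appear in \cite{To}\cite{Licollapsing}. Working on a connected domain of almost full measure is also a step in \cite[\S 5]{GPSS}.

\section{Background estimates}\label{Background}

The results of this section are known. We include proofs to show how little they require.

\subsection{Basic setup}

Constants $C$ depend only on the data $X,\omega_X,\Omega,\pi,\omega_Y$. Gradients and closed balls $B(P,r)$ in $X$ refer to $\tilde{\omega}_t$ unless otherwise indicated, and $\Lap_\omega=\Tr_\omega\ddbar$.

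The probability measure $\mu=i^{n^2}\Omega\wedge\overline{\Omega}$ satisfies
\begin{equation}\label{CY}
\tilde{\omega}_t^n=a_tt^{n-1}\mu,\qquad a_t=n+t\int_X\omega_X^n\leq C.
\end{equation}
So $\mu$ is the normalised volume of a Ricci-flat metric, and the Bishop-Gromov inequality reads
\begin{equation}\label{BG}
\mu(B(P,R))\leq (R/r)^{2n}\mu(B(P,r)),\qquad 0<r\leq R.
\end{equation}

Let $\mathcal{U}_t$ be the set of smooth real functions $u$ on $X$ with $|du|\leq 1$. Smoothing the distance function shows that
\begin{equation}\label{dual}
d_t(P,Q)=\sup_{u\in\mathcal{U}_t}\,(u(P)-u(Q)).
\end{equation}
Every $u\in\mathcal{U}_t$ satisfies $2\sqrt{-1}\partial u\wedge\bar{\partial}u\leq\tilde{\omega}_t$. Hence on any compact complex submanifold $M\subset X$ of dimension $k\geq 1$,
\begin{equation}\label{energy}
\int_M|d(u|_M)|^2_{\omega_X}\,\omega_X^k\leq k\int_M\tilde{\omega}_t\wedge\omega_X^{k-1}=k\int_M\omega_t\wedge\omega_X^{k-1}.
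\end{equation}
The right hand side is at most $C$ if $M=X$, and equals $(n-1)t$ if $M$ is a smooth fibre.

\subsection{The Schwarz lemma}

\begin{lem}\label{Schwarz}\cite[Lem. 3.1]{To}
The function $\tau=\Tr_{\tilde{\omega}_t}\pi^*\omega_Y$ satisfies $\tau\leq C$. In particular $\pi:(X,\tilde{\omega}_t)\to(Y,\omega_Y)$ is uniformly Lipschitz.
\end{lem}

The usual proof quotes the potential estimate of \cite{DP}\cite{EGZ}. We use instead the following classical fact \cite{CL}\cite[Thm. 3.2]{BM}, which was applied to these metrics in \cite{TWY}. On a compact connected Riemannian manifold with $\Ric\geq 0$, the Green function with mean zero is bounded below by $-c\diam^2/\mathrm{Vol}$, where $c$ depends only on the dimension. By Green's formula, for smooth $w$ and a constant $a\geq 0$,
\begin{equation}\label{Green}
\Lap_{\tilde{\omega}_t}w\geq -a\quad\Longrightarrow\quad \sup_Xw\leq\int_Xw\,d\mu+C(n)\,a\diam(X,\tilde{\omega}_t)^2.
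\end{equation}

\begin{proof}
We first bound $R=\diam(X,\tilde{\omega}_t)$, as in \cite{Tolimits}\cite{Zhang}. Given $u\in\mathcal{U}_t$, the Poincar\'e inequality for $\omega_X$ and (\ref{energy}) give a number $m$ with $\int_X|u-m|\,d\mu\leq C$. By (\ref{BG}), every ball $B(P,R/4)$ has measure at least $4^{-2n}$. Averaging over this ball gives $|u(P)-m|\leq R/4+C$. So $R\leq R/2+C$ by (\ref{dual}), and $R$ is bounded.

Now write $\tilde{\omega}_t=\omega_t+\ddbar\phi$ with $\int_X\phi\,d\mu=0$. Then
\[
\Lap_{\tilde{\omega}_t}\phi\leq n-\tau\leq n,\qquad \Lap_{\tilde{\omega}_1}\phi\geq-\Tr_{\tilde{\omega}_1}\omega_1\geq -C.
\]
Applying (\ref{Green}) to $-\phi$ with the metric $\tilde{\omega}_t$, and to $\phi$ with the metric $\tilde{\omega}_1$, we get $|\phi|\leq C$.

Finally, fix $K\geq 0$ with $\Ric(\omega_Y)\leq K\omega_Y$. Since $\tilde{\omega}_t$ is Ricci-flat, the Chern-Lu inequality gives $\Lap_{\tilde{\omega}_t}\log\tau\geq-K\tau$ wherever $\tau>0$. Thus
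\[
\Lap_{\tilde{\omega}_t}(\log\tau-(K+1)\phi)\geq\tau-n(K+1).
\]
So $\tau\leq n(K+1)$ at a maximum point of $\tau e^{-(K+1)\phi}$, and hence $\tau\leq C$ everywhere.
\end{proof}

\subsection{Continuity of the fibre volume}

The regular locus $X_y^{reg}=X_y\cap\{d\pi\neq 0\}$ is connected, because $X_y$ is connected and normal. It carries a smooth positive measure $\mu_y$, independent of $t$, defined by $\mu=\mu_y\wedge\pi^*\omega_Y$. If $y$ is a local coordinate and $\Omega=\Omega_y\wedge dy$, then $\mu_y$ is $i^{(n-1)^2}\Omega_y\wedge\overline{\Omega}_y$ times a smooth positive function of $y$.

The next lemma is the only place where the canonical singularities enter. It is recorded in \cite[Prop. 2.1]{Li}; see also Gross's Appendix B to \cite{RZ}, and \cite[\S 2]{GTZ}.

\begin{lem}\label{volume}
The mass $A_y=\mu_y(X_y^{reg})$ is finite and continuous on $Y$. In particular $C^{-1}\leq A_y\leq C$.
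\end{lem}

\begin{proof}
Only continuity at a point $0\in S$ needs proof. Let $f:X'\to X$ be a log resolution of $(X,X_0)$ which is an isomorphism away from the singularities of $X_0$, and let $E_0$ be the strict transform of $X_0$. Inversion of adjunction \cite[Thm. 5.50]{KM} says that if a normal divisor $X_0$ in a smooth variety $X$ is klt, then the pair $(X,X_0)$ is plt. Canonical singularities are klt, so this applies. It means that along each exceptional divisor, the vanishing orders $\alpha$ of $f^*y$ and $\beta$ of $f^*\Omega$ satisfy $\beta-\alpha>-1$, that is $\beta\geq\alpha$. Along $E_0$ we have $\alpha=1$ and $\beta=0$.

Cover $f^{-1}(X_0)$ by finitely many charts in which
\[
y=z_1^{\alpha_1}\cdots z_k^{\alpha_k},\qquad f^*\Omega=h\,z_1^{\beta_1}\cdots z_k^{\beta_k}\,dz_1\wedge\dots\wedge dz_n,
\]
with $\alpha_j\geq 1$ and $h$ holomorphic, and in which $E_0$ is either empty or equal to $\{z_1=0\}$. Dividing by $dy$ gives $f^*\Omega_y=g\,dz_2\wedge\dots\wedge dz_n$, where
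\[
g=\pm\alpha_1^{-1}h\,z_1^{\beta_1-\alpha_1+1}z_2^{\beta_2-\alpha_2}\cdots z_k^{\beta_k-\alpha_k}.
\]
All the exponents are nonnegative, so $g$ is holomorphic. It vanishes on $\{z_1=0\}$ if this divisor is exceptional.

Let $\chi$ be continuous with compact support in the chart, and put $dV=\prod_{j\geq 2}\sqrt{-1}dz_j\wedge d\bar{z}_j$. For fixed $z_2,\dots,z_n$ with $z_2\cdots z_k\neq 0$, the $\alpha_1$ roots $z_1$ of $z_1^{\alpha_1}\cdots z_k^{\alpha_k}=y$ tend to zero with $y$. By dominated convergence, as $y\to 0$,
\[
\int_{X_y}\chi\, i^{(n-1)^2}\Omega_y\wedge\overline{\Omega}_y=\int\sum_{\text{roots }z_1}\chi|g|^2\,dV\longrightarrow\alpha_1\int_{\{z_1=0\}}\chi|g|^2\,dV.
\]
The limit equals $\int_{X_0^{reg}}\chi\,i^{(n-1)^2}\Omega_0\wedge\overline{\Omega}_0$. Indeed, if $\{z_1=0\}$ is $E_0$ then $\alpha_1=1$, and otherwise both sides vanish. Summing over a partition of unity gives $A_y\to A_0<\infty$.
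\end{proof}

\section{Diameter estimates}\label{Diameter}

\subsection{Fibrewise averages}

For $y\in Y\setminus S$ and $u\in\mathcal{U}_t$, define
\[
\nu_y=t^{1-n}\tilde{\omega}_t^{n-1}|_{X_y},\qquad \underline{u}(y)=\int_{X_y}u\,d\nu_y.
\]
For cohomological reasons $\nu_y$ is a probability measure. Since $n\tilde{\omega}_t^{n-1}\wedge\pi^*\omega_Y=\tau\tilde{\omega}_t^n$, the Calabi-Yau equation (\ref{CY}) becomes
\begin{equation}\label{density}
\nu_y=\frac{a_t}{n}\,\tau\,\mu_y.
\end{equation}

\begin{prop}\label{Lipschitz}
For every $u\in\mathcal{U}_t$, the average $\underline{u}$ extends to a $C$-Lipschitz function on $(Y,\omega_Y)$.
\end{prop}

\begin{proof}
Let $\xi$ be a real unit tangent vector at $y\in Y\setminus S$, and let $V$ be its lift along $X_y$ which is $\tilde{\omega}_t$-orthogonal to the fibre. Then $\iota_V\tilde{\omega}_t$ restricts to zero on $X_y$. Also $|V|^2=\tau^{-1}$, because $\pi^*\omega_Y=\tau\tilde{\omega}_t$ on the complex line orthogonal to the fibre. Since $\tilde{\omega}_t$ is closed, Cartan's formula and Stokes' theorem give
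\[
d\underline{u}(\xi)=t^{1-n}\int_{X_y}\iota_V(du\wedge\tilde{\omega}_t^{n-1})=\int_{X_y}du(V)\,d\nu_y.
\]
By Cauchy-Schwarz, (\ref{density}) and Lemma \ref{volume},
\[
|d\underline{u}(\xi)|^2\leq\int_{X_y}\tau^{-1}d\nu_y=\frac{a_t}{n}A_y\leq C.
\]
Removing the finite set $S$ does not change distances on $Y$, so the claim follows.
\end{proof}

\begin{prop}\label{Poincare}
For every $\epsilon>0$ there is a constant $C_\epsilon$, such that for all $0<t\leq 1$, $u\in\mathcal{U}_t$ and $y\in Y\setminus S$,
\[
\frac{1}{A_y}\int_{X_y}|u-\underline{u}(y)|\,d\mu_y\leq\epsilon\osc_{X_y}u+C_\epsilon t^{1/2}.
\]
\end{prop}

\begin{proof}
As $Y$ is compact, it is enough to treat $y$ near a given point $y_0\in Y$, which may lie in $S$. Choose a connected domain $W\Subset X_{y_0}^{reg}$, with smooth (possibly empty) boundary, such that $\mu_{y_0}(W)>A_{y_0}-\epsilon$. Since $\pi$ is a submersion near $\overline{W}$, this domain moves in a smooth family of domains $W_y\Subset X_y^{reg}$, on which $\omega_X$ and $\mu_y$ vary smoothly. So for $y$ in a neighbourhood of $y_0$ independent of $t$, the Poincar\'e constants of $(W_y,\omega_X)$ are bounded, $\mu_y\leq C_\epsilon\omega_X^{n-1}$ on $W_y$, and by Lemma \ref{volume},
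\[
\mu_y(X_y\setminus W_y)=A_y-\mu_y(W_y)<\epsilon.
\]

Let $m$ be the $\omega_X^{n-1}$-average of $u$ on $W_y$. We use the Poincar\'e inequality and (\ref{energy}) on $W_y$, and the trivial bound $|u-m|\leq\osc_{X_y}u$ on its complement. This gives
\[
\int_{X_y}|u-m|\,d\mu_y\leq C_\epsilon t^{1/2}+\epsilon\osc_{X_y}u.
\]
By (\ref{density}) and Lemma \ref{Schwarz} we have $\nu_y\leq C\mu_y$, so
\[
|\underline{u}(y)-m|\leq\int_{X_y}|u-m|\,d\nu_y\leq C\int_{X_y}|u-m|\,d\mu_y.
\]
Since $A_y\geq C^{-1}$, this proves the claim with $C\epsilon$ in place of $\epsilon$, where $C$ does not depend on $\epsilon$. That suffices.
\end{proof}

\subsection{The fibre diameter bound}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t$, and let $D$ be the supremum of the $d_t$-diameters of all the fibres. Then $0<D<\infty$, since $X$ is compact. Take $u\in\mathcal{U}_t$, and put
\[
v=u-\underline{u}\circ\pi.
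\]
By Lemma \ref{Schwarz} and Prop. \ref{Lipschitz}, the function $v$ is $L$-Lipschitz on $(X,d_t)$, for some $L\geq 1$ independent of $t$ and $u$.

Given any $P\in X$, let $B=B(P,D/(8L))$, and let $T=\pi^{-1}(\pi(B))$ be the union of the fibres meeting $B$. By the definition of $D$ we have $B\subset T\subset B(P,2D)$, so (\ref{BG}) gives
\[
\mu(T)\leq N\mu(B),\qquad N=(16L)^{2n}.
\]
Apply Prop. \ref{Poincare} with $\epsilon=1/(8N)$, noting that $\osc_{X_y}u\leq D$. Integrating over $y\in\pi(B)\setminus S$, we obtain
\[
\int_B|v|\,d\mu\leq\int_T|v|\,d\mu\leq(\epsilon D+C_\epsilon t^{1/2})\,\mu(T)\leq\Big(\frac{D}{8}+Ct^{1/2}\Big)\mu(B).
\]
On the other hand $|v|\geq|v(P)|-D/8$ on $B$. Hence
\[
|v(P)|\leq\frac{D}{4}+Ct^{1/2}\qquad\text{for every }P\in X.
\]
If $P$ and $Q$ lie on the same fibre, singular or not, then
\[
u(P)-u(Q)=v(P)-v(Q)\leq\frac{D}{2}+2Ct^{1/2}.
\]
Taking the supremum over $u$, $P$ and $Q$, and using (\ref{dual}), we find $D\leq D/2+2Ct^{1/2}$. Therefore $D\leq 4Ct^{1/2}$.
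\end{proof}

\begin{rmk}
We now know that $|u-\underline{u}\circ\pi|\leq Ct^{1/2}$ for all $u\in\mathcal{U}_t$. Together with Lemma \ref{Schwarz} and Prop. \ref{Lipschitz}, this gives for arbitrary $P,Q\in X$
\[
C^{-1}d_{\omega_Y}(\pi(P),\pi(Q))\leq d_t(P,Q)\leq C\big(d_{\omega_Y}(\pi(P),\pi(Q))+t^{1/2}\big).
\]
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BM} S. Bando and T. Mabuchi, Uniqueness of Einstein K\"ahler metrics modulo connected group actions, in \emph{Algebraic geometry, Sendai, 1985}, Adv. Stud. Pure Math. 10 (1987), 11--40.

\bibitem{CL} S.-Y. Cheng and P. Li, Heat kernel estimates and lower bound of eigenvalues, \emph{Comment. Math. Helv.} 56 (1981), 327--338.

\bibitem{DP} J.-P. Demailly and N. Pali, Degenerate complex Monge-Amp\`ere equations over compact K\"ahler manifolds, \emph{Internat. J. Math.} 21 (2010), 357--405.

\bibitem{DPS} J.-P. Demailly, T. Peternell and M. Schneider, K\"ahler manifolds with numerically effective Ricci class, \emph{Compositio Math.} 89 (1993), 217--240.

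\bibitem{EGZ} P. Eyssidieux, V. Guedj and A. Zeriahi, A priori $L^\infty$-estimates for degenerate complex Monge-Amp\`ere equations, \emph{Int. Math. Res. Not.} (2008), rnn070.

\bibitem{GTZ} M. Gross, V. Tosatti and Y. Zhang, Gromov-Hausdorff collapsing of Calabi-Yau manifolds, \emph{Comm. Anal. Geom.} 24 (2016); arXiv:1304.1820.

\bibitem{GT} V. Guedj and T. D. T\^o, K\"ahler families of Green's functions, \emph{J. \'Ec. polytech. Math.} 12 (2025); arXiv:2405.17232.

\bibitem{GPSS} B. Guo, D. H. Phong, J. Song and J. Sturm, Diameter estimates in K\"ahler geometry, \emph{Comm. Pure Appl. Math.} 77 (2024); arXiv:2209.09428.

\bibitem{HT} H.-J. Hein and V. Tosatti, Smooth asymptotics for collapsing Calabi-Yau metrics, arXiv:2102.03978.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

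\bibitem{Licollapsing} Y. Li, On collapsing Calabi-Yau fibrations, \emph{J. Differential Geom.} 117 (2021); arXiv:1706.10250.

\bibitem{Li} Y. Li, Collapsing Calabi-Yau fibrations and uniform diameter bounds, \emph{Geom. Topol.} 27 (2023); arXiv:2101.09787.

\bibitem{LT} Y. Li and V. Tosatti, Diameter bounds for degenerating Calabi-Yau metrics, arXiv:2006.13068.

\bibitem{RZ} X. Rong and Y. Zhang, Continuity of extremal transitions and flops for Calabi-Yau manifolds, with an appendix by M. Gross, \emph{J. Differential Geom.} 89 (2011); arXiv:1012.2940.

\bibitem{Tolimits} V. Tosatti, Limits of Calabi-Yau metrics when the K\"ahler class degenerates, \emph{J. Eur. Math. Soc.} 11 (2009); arXiv:0710.4579.

\bibitem{To} V. Tosatti, Adiabatic limits of Ricci-flat K\"ahler metrics, \emph{J. Differential Geom.} 84 (2010), 427--453.

\bibitem{TWY} V. Tosatti, B. Weinkove and X. Yang, The K\"ahler-Ricci flow, Ricci-flat metrics and collapsing limits, \emph{Amer. J. Math.} 140 (2018); arXiv:1408.0161.

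\bibitem{Zhang} Y. Zhang, \emph{Convergence of K\"ahler manifolds and calibrated fibrations}, PhD thesis, Nankai Institute of Mathematics, 2006.

\end{thebibliography}

\end{document}
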